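\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}

\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}[defn]{Example}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\sto}{\mathrel{*\!\!\rightarrow}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathrm{E}}

\title{Faithfulness and polynomial-time learning of\\ partially observed Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local independences of a partially observed counting process can be represented by a directed mixed graph (DMG). Learning this graph meets two obstacles. One must assume that the process is faithful to the graph, and even then it is computationally hard to recover the Markov equivalence class from local independence tests.

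We remove both obstacles for linear Hawkes processes with self-exciting coordinates, any number of which may be hidden. First, every such process is faithful: local independence is equivalent to $\mu$-separation, with no exceptional parameter values. This proves a strengthened form of a conjecture of Mogensen. Second, if the kernels have no pure delay, a DMG which is Markov equivalent with the true graph can be found in polynomial time from $O(n^4)$ comparisons of observed intensities, where $n$ is the number of observed processes. This requires no sparsity, whereas ordinary local independence tests cannot achieve it even for sparse graphs unless $\mathbf{P}=\mathbf{NP}$. For bounded indegree, regular kernels and edge strengths bounded from below, one stationary trajectory of length $O(\log^2 n)$ is enough. The method conditions on the absence of events, which in a Hawkes process deletes nodes from the graph.
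\end{abstract}

\section{Introduction}

Local independence expresses that the past of one process does not help in predicting the immediate future of another \citep{schweder,aalen}. \citet{didelez} based graphical models of point processes on this notion. \citet{mh} treated partially observed systems, using directed mixed graphs and $\mu$-separation. A main purpose of the theory is structure learning: one tests local independences among the observed processes and looks for the graphs that agree with the results \citep{meek,mmh,thams}. The natural target is the Markov equivalence class of the true graph.

Two problems stand in the way. The first is \emph{faithfulness}, the assumption that every local independence is due to a separation in the graph \citep[see][]{faithful}. Linear Hawkes processes are the standard model in this area. \citet{screening} conjectured that they satisfy the weaker property of \emph{ancestral faithfulness}, which concerns directed paths only, since excitations should not cancel. This heuristic does not extend to walks with colliders, as these also transmit negative dependence.

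The second problem is computational. \citet{weak} proved that deciding Markov equivalence of DMGs is coNP-complete, also for sparse graphs, and concluded that the Markov equivalence class may be too ambitious a learning target. He proposed coarser equivalence classes which are determined by tests with small conditioning sets. The situation is thus worse than for acyclic graphs with hidden variables, where sparsity makes learning polynomial \citep{claassen}.

We solve both problems for linear Hawkes processes. Theorem \ref{thm:faithful} shows that every such process with self-exciting coordinates is faithful. Theorem \ref{thm:oracle} gives a polynomial-time oracle algorithm which outputs a member of the full Markov equivalence class. It allows cycles, dense graphs and arbitrary hidden subnetworks. Theorem \ref{thm:finite} gives a finite-sample version for sparse graphs, with an observation time that is polylogarithmic in the number of observed processes and does not depend on the number of hidden ones.

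All three results come from one formula for the intensity given a partial history. It shows that a process which is observed to be silent transmits no dependence, neither as a collider nor as a noncollider. It also shows that along a minimal connecting walk with $l$ colliders, the effect of one event is $(-1)^l$ times a product of positive terms. The algorithm uses silence to isolate such walks.

Other work on Hawkes processes with hidden nodes includes the equality constraints of \citet{equality} and the rank tests of \citet{jin}. The latter recover hidden nodes as well, assuming a common decay function, rank faithfulness and conditions on the paths from hidden confounders. \citet{link} study the observation time needed to recover a sparse network when every node is observed. Some of our ideas have static relatives. Negative findings do not couple the causes in a noisy-or network \citep{heckerman}, and \citet{evans} derived inequality constraints by deleting nodes. Our probes resemble discriminating paths in ancestral graphs \citep{ali}. Our rules for deleting edges select polynomially many witnesses against the potential parent and sibling conditions of \citet{mh} and \citet{weak}.

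Section \ref{sec:prelim} fixes notation, and Section \ref{sec:cond} derives the formula for the intensity. Section \ref{sec:faith} proves faithfulness and discusses its implications. Section \ref{sec:refute} is purely graphical and constructs the graph that we will learn. Section \ref{sec:learn} contains the algorithm and its guarantees, and Section \ref{sec:disc} discusses limitations.

\section{Hawkes processes and graphs}
\label{sec:prelim}

\subsection{Graphs}

A \emph{directed mixed graph} (DMG) has directed edges, $\alpha\to\beta$, and bidirected edges, $\alpha\leftrightarrow\beta$. Loops are allowed, and two nodes may be joined by several different edges. We write $\alpha\sto\beta$ if $\alpha\to\beta$ or $\alpha\leftrightarrow\beta$; both edges have a \emph{head} at $\beta$, while $\alpha\to\beta$ has a \emph{tail} at $\alpha$. In the first case $\alpha$ is a \emph{parent} of $\beta$, in the second a \emph{sibling}. We let $\pa(\beta)$ be the set of parents and put $\inn(\beta)=\{\alpha:\alpha\sto\beta\}$. The nodes in $\inn(\beta)\setminus\pa(\beta)$ are the \emph{pure siblings} of $\beta$.

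An interior occurrence of a node on a walk is a \emph{collider} if both adjacent edges have heads at it, and otherwise a \emph{noncollider}. A \emph{trek} is a walk with at least one edge and no colliders. A walk from $\alpha$ is \emph{open} given $C$ if $\alpha\notin C$, all its colliders are in $C$, and none of its noncolliders is in $C$.

\begin{defn}[$\mu$-separation]
An open walk from $\alpha$ to $\beta$ is \emph{$\mu$-connecting} if it ends with a head at $\beta$. The set $B$ is \emph{$\mu$-separated} from $A$ given $C$ if no walk from a node of $A$ to a node of $B$ is $\mu$-connecting given $C$. Two DMGs are \emph{Markov equivalent} if they have the same $\mu$-separations.
\end{defn}

The usual definition allows colliders that are only ancestors of $C$. It gives the same separations \citep[Lemma E.1]{weak}.

Let $\cD$ be a directed graph on $V$. Let $O\subseteq V$ be the \emph{observed} nodes, $n=|O|$, and call the other nodes \emph{hidden}. The \emph{latent projection} of $\cD$ is the DMG $\cG$ on $O$ with $\alpha\to\beta$ if $\cD$ has a walk $\alpha\to\cdots\to\beta$, and $\alpha\leftrightarrow\beta$ if $\cD$ has a walk $\alpha\leftarrow\cdots\leftarrow u\to\cdots\to\beta$, in both cases with all interior nodes hidden. We say that the walk \emph{realizes} the edge, and we call $u$ its \emph{source}. The graphs $\cD$ and $\cG$ have the same $\mu$-separations among subsets of $O$ \citep[Theorem 3.12]{mh}.

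\subsection{Linear Hawkes processes}

Let $t_0\in\{0,-\infty\}$. A \emph{linear Hawkes process} $N=(N^v)_{v\in V}$ on $(t_0,\infty)$ has intensities
\[
\lambda_t^w=b_w+\sum_{v\in V}\int_{(t_0,t)}\varphi_{vw}(t-s)\,\mathrm{d}N_s^v .
\]
The baselines $b_w$ are positive. The kernels $\varphi_{vw}$ are nonnegative, measurable, locally bounded, and zero on $(-\infty,0]$. Put $a_{vw}=\int\varphi_{vw}$. The graph $\cD$ of the process has $v\to w$ if $a_{vw}>0$, and we take $\varphi_{vw}\equiv0$ otherwise. As in \citet{screening}, \emph{we assume throughout that every node has a directed loop}. When $t_0=-\infty$, we also assume that the kernels are bounded and that the matrix $(a_{vw})$ is finite with spectral radius less than one, and $N$ is the stationary process.

We regard $N$ as a random set of \emph{points} $x=(v,s)$, where $v$ is the type and $s$ is the time. For $y=(w,s')$ we write $b(y)=b_w$, $\lambda(y)=\lambda^w_{s'}$ and $\varphi(x,y)=\varphi_{vw}(s'-s)$. Integration over points means summation over types and Lebesgue integration over time. In the cluster representation \citep{hawkesoakes}, immigrants arrive as a Poisson process with intensity $b$, and each point $x$ independently produces a Poisson process of children with intensity $\varphi(x,\cdot)$. The \emph{cluster} of $x$ consists of $x$ and all its descendants.

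\begin{defn}[Local independence]
Let $t_0=0$, and let $\mathcal{F}_t^C$ be generated by the events with types in $C$ up to time $t$. We say that $B$ is \emph{locally independent} of $A$ given $C$ if for every $\beta\in B$ and almost every $t>0$,
\[
\E(\lambda_t^\beta\mid\mathcal{F}_t^{A\cup C})=\E(\lambda_t^\beta\mid\mathcal{F}_t^{C})\quad\text{almost surely.}
\]
\end{defn}

\begin{exmp}
Let $\cG$ have the edges $1\to2$, $2\to3$ and $2\leftrightarrow3$, apart from loops. No set separates $3$ from $1$, and adding $1\to3$ gives a Markov equivalent graph. Specific histories are more informative. Lemma \ref{lem:sign} will show that if processes $2$ and $3$ have been silent, an event in process $1$ leaves the intensity of process $3$ unchanged. If the event is followed by one event in process $2$, it can only lower this intensity. The event in $1$ then explains the event in $2$ and makes a hidden cause less likely.
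\end{exmp}

\section{Conditioning on an observed history}
\label{sec:cond}

Fix a time $t$ and a Borel set $\cR\subseteq V\times(t_0,t)$ which is bounded in time. We observe $N$ on $\cR$. Let $\cU$ be the complement of $\cR$ in $V\times(t_0,t)$. The \emph{family} of $x\in\cU$ consists of $x$ and those descendants whose line of descent from $x$ stays in $\cU$. Let $P_x$ be its law. For a family $\eta$ and a finite set $\xi\subseteq\cR$, put
\[
\varphi(\eta,y)=\sum_{x\in\eta}\varphi(x,y),\qquad
\tilde P_x(\mathrm{d}\eta)=e^{-\int_\cR\varphi(\eta,y)\mathrm{d}y}P_x(\mathrm{d}\eta),\qquad
b_\xi(y)=b(y)+\sum_{q\in\xi}\varphi(q,y).
\]
For a finite, nonempty set $S$ of points with times at most $t$, define
\begin{equation}
\kappa_\xi(S)=\int_\cU b_\xi(x)\int\prod_{p\in S}\varphi(\eta,p)\,\tilde P_x(\mathrm{d}\eta)\,\mathrm{d}x
+\begin{cases}b_\xi(p)&\text{if }S=\{p\},\\0&\text{if }|S|>1.\end{cases}
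\label{eq:kappa}
\end{equation}
These numbers are finite. Indeed, the kernels are bounded on the relevant range and family sizes have moments of all orders; when $t_0=-\infty$, one factor $\varphi(\eta,p)$ is used to integrate over the time of $x$. Let $M_\xi(S)$ be the sum, over all partitions of $S$, of the product of $\kappa_\xi$ over the blocks, with $M_\xi(\emptyset)=1$.

\begin{lem}
\label{lem:filter}
The law of $N\cap\cR$ has the same null sets as the law of a unit-rate Poisson process on $\cR$. For $\tau=(\beta,t)$, a version of $\E(\lambda(\tau)\mid N\cap\cR=\xi)$ is
\[
r(\tau\mid\xi)=M_\xi(\xi\cup\{\tau\})\big/M_\xi(\xi).
\]
\end{lem}

\begin{proof}
Let $P_0$ be the law under which the intensity is $1$ on $\cR$ and is given by the Hawkes formula $\lambda$ elsewhere. By the likelihood ratio formula for point processes \citep{jacod}, the law of $N$ up to time $t$ has the strictly positive density
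\[
\exp\Big(\int_\cR(1-\lambda(y))\,\mathrm{d}y\Big)\prod_{p\in N\cap\cR}\lambda(p)
\]
with respect to $P_0$. Under $P_0$, the set $N\cap\cR$ is a unit-rate Poisson process. Given that it equals $\xi$, the set $N\cap\cU$ is the union of a Poisson process of families with intensity measure $\int_\cU b_\xi(x)P_x\,\mathrm{d}x$, and $\lambda(y)=b_\xi(y)+\sum_\eta\varphi(\eta,y)$.

Up to a constant depending on $\xi$, the exponential in the density is a product of one factor for each family. Tilting by it therefore gives a new Poisson process of families, with $\tilde P_x$ in place of $P_x$. If $\tilde\E$ denotes expectation for this process, Bayes' formula gives
\[
\E(\lambda(\tau)\mid N\cap\cR=\xi)=\tilde\E\Big(\lambda(\tau)\prod_{p\in\xi}\lambda(p)\Big)\Big/\tilde\E\Big(\prod_{p\in\xi}\lambda(p)\Big).
\]
The joint cumulant of sums over a Poisson process is the integral of the product of the summands. Hence the joint cumulants of the variables $\lambda(p)$ are given by \eqref{eq:kappa}, and their joint moments by $M_\xi$.
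\end{proof}

We now add one event $o\in\cR\setminus\xi$ to the history and study its \emph{effect},
\[
\Delta=r(\tau\mid\xi\cup\{o\})-r(\tau\mid\xi).
\]
Two points are \emph{confounded} if $\kappa_\xi(\{p,q\})>0$. This does not depend on $\xi$, since $b_\xi>0$. The influence of $o$ on $p$ is
\[
k(o,p)=\varphi(o,p)+\int_\cU\varphi(o,x)\int\varphi(\eta,p)\,\tilde P_x(\mathrm{d}\eta)\,\mathrm{d}x .
\]

\begin{defn}[Link graph]
The \emph{link graph} is the undirected graph on $\xi\cup\{o,\tau\}$ in which two points are linked if they are confounded, and in which $o$ is also linked to $p$ if $k(o,p)>0$.
\end{defn}

\begin{lem}
\label{lem:sign}
\begin{itemize}
\item[(i)] If $o$ and $\tau$ are in different components of the link graph, then $\Delta=0$.
\item[(ii)] If the link graph is the path $o-p_1-\cdots-p_l-p_{l+1}$, where $p_{l+1}=\tau$, then
\begin{equation}
\Delta=\frac{(-1)^l\,w_0w_1\cdots w_l}{M_\xi(\xi)\,M_{\xi\cup\{o\}}(\xi\cup\{o\})}\neq0,
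\label{eq:sign}
\end{equation}
where $w_0=\kappa_\xi(\{o\})k(o,p_1)+\kappa_\xi(\{o,p_1\})$ and $w_i=\kappa_\xi(\{p_i,p_{i+1}\})$ for $i\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
We use two consequences of \eqref{eq:kappa}. A block has positive weight only if its points are pairwise confounded. Moreover, $\kappa_{\xi\cup\{o\}}(S)=\kappa_\xi(S)$ unless $k(o,p)>0$ for every $p\in S$. Note that $k(o,o)=0$.

(i) By the first fact, the sums $M$ factor over the components of the link graph. All factors cancel in $r$, except those belonging to the component of $\tau$. By the second fact, these do not change when $o$ is added.

(ii) The only blocks of positive weight are single points and consecutive pairs. Adding $o$ increases the weight of $\{p_1\}$ by $k(o,p_1)$ and changes no other weight. Put $m=\kappa_\xi(\{o\})$ and $M_{i:j}=M_\xi(\{p_i,\dots,p_j\})$. For $j\geq1$,
\[
M_{\xi\cup\{o\}}(\{o,p_1,\dots,p_j\})=mM_{1:j}+w_0M_{2:j}.
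\]
If $l=0$, this gives $\Delta=w_0/m$, as claimed. If $l\geq1$, it shows that the numerator of $\Delta$ over the denominator in \eqref{eq:sign} is $w_0D_1$, where
\[
D_i=M_{i+1:l+1}M_{i:l}-M_{i:l+1}M_{i+1:l}.
\]
The recursion $M_{i:j}=\kappa_\xi(\{p_i\})M_{i+1:j}+w_iM_{i+2:j}$, valid for $j>i$, gives $D_l=-w_l$ and $D_i=-w_iD_{i+1}$ for $i<l$. Thus $D_1=(-1)^lw_1\cdots w_l$. Each $w_i$ is positive by the definition of a link.
\end{proof}

\section{Faithfulness}
\label{sec:faith}

\begin{thm}
\label{thm:faithful}
Let $N$ be a linear Hawkes process on $(0,\infty)$ with graph $\cD$, and let $A,B,C\subseteq V$. Then $B$ is locally independent of $A$ given $C$ if and only if $B$ is $\mu$-separated from $A$ given $C$ in $\cD$. In particular, the local independences of the observed processes are exactly the $\mu$-separations of $\cG$.
\end{thm}

The `if' part is the known global Markov property \citep{didelez,mmh,screening}, and we include its short proof. Ancestral faithfulness is the special case of the `only if' part in which the connecting walk is a directed path.

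As there are finitely many triples $(A,B,C)$, the theorem also holds on $(0,T)$ for all large $T$. Some condition on $T$ is necessary, since the delays along a path may add up to more than $T$. If the nonzero kernels are positive near zero, the times in the proof can be chosen arbitrarily small, and every $T>0$ works.

\begin{proof}
For $W\subseteq V$ we use the region $\cR=W\times(0,t)$. If two points are confounded, their types are joined in $\cD$ by a trek with heads at both ends and all interior nodes outside $W$. If $k(o,p)>0$, there is a directed walk from the type of $o$ to that of $p$ with all interior nodes outside $W$.

Assume $\mu$-separation. We may take $A$ disjoint from $C$, and we put $W=A\cup C$. Let $o$ have type in $A$, and let $\tau$ have type in $B$. A path from $o$ to $\tau$ in a link graph would give a walk in $\cD$ which ends with a head, with colliders in $W$ and noncolliders outside $W$. Starting at its last collider in $A$, if there is one, we would obtain a $\mu$-connecting walk. Hence Lemma \ref{lem:sign}(i) applies. Removing the events with types in $A$ one by one, we see that $r(\tau\mid\cdot)$ depends only on the events with types in $C$.

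Assume instead that there is a $\mu$-connecting walk from $\alpha\in A$ to $\beta\in B$. By the tower property, it is enough to show that $\beta$ is not locally independent of $\alpha$ given $C$. Put $W=C\cup\{\alpha\}$. Choose a $\mu$-connecting walk from $\alpha$ to $\beta$ with the fewest colliders, $\gamma_1,\dots,\gamma_l$. By passing to a subwalk, we may assume that $\alpha$ is not an interior node. The colliders then divide the walk into $l+1$ treks whose interior nodes are outside $W$. Consider points $o,p_1,\dots,p_l,\tau$ of types $\alpha,\gamma_1,\dots,\gamma_l,\beta$. Whatever their times, only consecutive points can be linked, since any other link would give a $\mu$-connecting walk with fewer colliders.

We show that, on a set of times of positive Lebesgue measure, all consecutive points are linked and $\tau$ is the latest point. For each trek, multiply the kernels on its edges and integrate over positive times for its interior nodes. This gives a function of the times of its two endpoints. Where this function is positive the endpoints are linked, because $\tilde P_x$ and $P_x$ have the same null sets.

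Now give $\alpha$ a uniformly distributed time in $(s,s+1)$. Give the edges independent delays, with densities proportional to their kernels on a large bounded interval. This assigns a time to every node on the walk. The last trek is either a directed walk from $\alpha$, in which case $l=0$ and $\tau$ is later than $o$, or it has an interior source $u$. In the second case, insert $m$ copies of the loop $u\to u$ in the branch leading to $\beta$. Choose first $m$ and then $s$ large. With positive probability, all times are then positive and $\tau$ is later than $o,p_1,\dots,p_l$. On this event, the joint density of the times of $o,p_1,\dots,p_l,\tau$ is at most a constant times the product of the $l+1$ functions above. The product is therefore positive on a set of the required kind.

By Lemma \ref{lem:sign}(ii) and Fubini's theorem, for a set of $t$ of positive measure we have $r(\tau\mid\xi\cup\{o\})\neq r(\tau\mid\xi)$ on a set of $(o,\xi)$ of positive measure, where $\xi=\{p_1,\dots,p_l\}$. By Lemma \ref{lem:filter}, the variable $\E(\lambda_t^\beta\mid\mathcal{F}_t^W)$ is not almost surely a function of the events in $C$ for such $t$.
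\end{proof}

The loops cannot simply be omitted. Consider $\alpha\to\gamma\leftarrow u\to\beta$ without loops, with $\varphi_{u\gamma}$ supported in $[2,3]$ and $\varphi_{u\beta}$ in $[0,1]$. The walk is $\mu$-connecting given $\{\gamma\}$, but $\lambda_t^\beta$ is independent of $\mathcal{F}_t^{\{\alpha,\gamma\}}$.

\subsection{Implications}

\begin{cor}[Completeness of $\mu$-separation]
\label{cor:complete}
For every DMG $\cG$ with all directed and bidirected loops, there is a partially observed linear Hawkes process whose observed local independences are exactly the $\mu$-separations of $\cG$.
\end{cor}

\begin{proof}
Replace each bidirected edge by a hidden common parent with a loop, use any exponential kernels, and apply Theorem \ref{thm:faithful}.
\end{proof}

The hardness of Markov equivalence is thus a fact about actual processes. \citet[Theorem 3.7 and its proof]{weak} shows coNP-completeness for pairs of DMGs with all loops in which, for each $v$, at most $16$ nodes $w$ satisfy $w\sto v$ and at most $16$ satisfy $v\sto w$. He deduces that a canonical member of the class is hard to learn. The same holds for any member.

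\begin{prop}
\label{prop:hard}
Unless $\mathbf{P}=\mathbf{NP}$, no deterministic polynomial-time algorithm with access only to a local independence oracle always outputs a graph that is Markov equivalent with $\cG$. This remains true for Hawkes processes with exponential kernels and $|\inn(\beta)|\leq16$ for all $\beta\in O$.
\end{prop}

\begin{proof}
Take a pair $\cG_1,\cG_2$ as above. By Corollary \ref{cor:complete}, $\mu$-separation in either graph is a valid oracle, and it can be decided in polynomial time. Run the algorithm with the oracle of $\cG_1$, and evaluate every query in $\cG_2$ as well. If an answer differs, the graphs are not equivalent. Otherwise the output is equivalent with both graphs, so they are equivalent.
\end{proof}

\section{Refutable edges}
\label{sec:refute}

In this section, $\cG$ is a DMG on $O$ with all directed loops. We describe a collection of edges that are absent from $\cG$. The next section shows that their absence is easy to detect. Here we show that no other absent edge matters for $\mu$-separation. Parents, siblings and the sets $\inn(\cdot)$ always refer to $\cG$.

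\begin{defn}[Instrumented node]
For $\beta\in O$, we define a set $E(\beta)$ and the \emph{$\beta$-instrumented} nodes simultaneously. A node $v$ is $\beta$-instrumented if $\delta\sto v$ for some $\delta\notin\inn(\beta)$, or if $\gamma\leftrightarrow v$ for some $\gamma\in E(\beta)$. The set $E(\beta)$ is the smallest set which contains $O\setminus\inn(\beta)$ and every $\beta$-instrumented node $v\neq\beta$ that is not a sibling of $\beta$.
\end{defn}

The set $E(\beta)$ contains no sibling of $\beta$, and $\beta$ is not $\beta$-instrumented.

\begin{defn}[Refutable edge]
The edge $\alpha\leftrightarrow\beta$ is \emph{refutable} if $\alpha\in E(\beta)$ or $\beta\in E(\alpha)$. The edge $\alpha\to\beta$ is \emph{refutable} if $\alpha\notin\inn(\beta)$, or if $\cG$ has a directed walk $\alpha_1\to\cdots\to\alpha_k=\alpha$, $k\geq1$, of pure siblings of $\beta$ such that one of the following holds.
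\begin{itemize}
\item[(r1)] The node $\alpha_1$ is $\beta$-instrumented.
\item[(r2)] For some $z$ with $\beta\in E(z)$, we have $\alpha_1\leftrightarrow z$ and no $\alpha_i$ is a parent of $z$.
\end{itemize}
We let $\hat\cG$ be the DMG on $O$ which contains all edges that are not refutable.
\end{defn}

Clearly $\cG\subseteq\hat\cG$, and $v\sto w$ in $\hat\cG$ implies $v\in\inn(w)$. Often the two graphs coincide. Suppose that $\inn(\alpha)\not\subseteq\inn(\beta)$ whenever $\alpha\in\inn(\beta)\setminus\{\beta\}$. Then every such $\alpha$ is $\beta$-instrumented, and $\hat\cG$ equals $\cG$ apart from bidirected loops.

\begin{thm}
\label{thm:graph}
The graphs $\cG$ and $\hat\cG$ are Markov equivalent.
\end{thm}

\begin{proof}
Fix $C$ and $\rho\notin C$. Let $R$ be the set of nodes to which there is a $\mu$-connecting walk from $\rho$ given $C$ in $\cG$. We must show that every $\mu$-connecting walk from $\rho$ in $\hat\cG$ ends in $R$.

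Let $F$ consist of the nodes $v\notin C$ with the following property: whenever $s\to\cdots\to v$ is a directed walk in $\cG$ outside $C$, possibly with $s=v$, and $s\sto z$ in $\cG$, then $z\in R$. The loop at $v$ shows that $F\subseteq R$. Put $F^+=F\cup(R\cap C)$. The next three facts concern $\cG$. They follow from the definition of $F$ and by extending open walks.
\begin{itemize}
\item[(1)] We have $\rho\in F$, and $v\in F$ if $v\notin C$ and an open walk from $\rho$ ends with a tail at $v$.
\item[(2)] If $v\in F^+$, its siblings are in $R$, and its parents outside $C$ are in $F$.
\item[(3)] If $v\in R\setminus C$ and $v\to w$, then $w\in R$.
\end{itemize}

\emph{Claim 1. If $z\notin R$, then $F\cap\inn(z)=\emptyset$ and $F^+\subseteq E(z)$.}

The first statement follows from the definition of $F$, and it gives $F\subseteq E(z)$. For $v\in R\cap C$, we use induction on the length of a $\mu$-connecting walk to $v$. We have $v\neq z$, and $v$ is not a sibling of $z$ by (2). It is therefore enough to show that $v$ is $z$-instrumented. Let $u$ precede $v$ on the walk. If $u\in C$, then $u$ is a collider, so $u\leftrightarrow v$ and $u\in E(z)$ by induction. If $u\notin C$, then $u\in F$. This follows from (2) if the last edge is $u\to v$, and from (1) if it is $u\leftrightarrow v$. Hence $u\notin\inn(z)$ and $u\sto v$.

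\emph{Claim 2. If $z\notin R$ and $v\in R\setminus C$, then $v\to z$ is refutable.}

We may assume that $v\in\inn(z)$, so $v$ is a pure sibling of $z$ by (3). We construct a walk satisfying (r1), again by induction on the length of a $\mu$-connecting walk to $v$. Let $u$ precede $v$. If $u\notin\inn(z)$, then $v$ is $z$-instrumented. Otherwise $u\notin F$ by Claim 1, so by (1) the walk enters $u$ with a head, and $u\in R$. If $u\in C$, then $u\leftrightarrow v$ and $u\in E(z)$, so $v$ is $z$-instrumented. If $u\notin C$, then $u\to v$, and we append this edge to the walk obtained for $u$.

\emph{Claim 3. If $\beta\in F^+$, $\alpha\notin C$ and $\alpha\to\beta$ is in $\hat\cG$, then $\alpha\in F$.}

If not, $\cG$ has a walk $\alpha_1\to\cdots\to\alpha_k=\alpha$ outside $C$ with $\alpha_1\sto z$ for some $z\notin R$. No $\alpha_i$ is in $F$, so none is a parent of $\beta$, by (2). Suppose that some $\alpha_i$ is outside $\inn(\beta)$, and take the last such $i$. Either $i=k$, or $\alpha_{i+1}\to\cdots\to\alpha_k$ satisfies (r1). In both cases $\alpha\to\beta$ is refutable, a contradiction. Thus all $\alpha_i$ are pure siblings of $\beta$, and they are in $R\setminus C$ by (2). By (3), none is a parent of $z$, so $\alpha_1\leftrightarrow z$. Claim 1 gives $\beta\in E(z)$. Now (r2) holds, which is again a contradiction.

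Finally, follow an open walk from $\rho$ in $\hat\cG$. We show by induction that every node entered with a head is in $R$, and that every node outside $C$ entered with a tail is in $F$. Consider a step from $v$ to $w$. If the edge has a tail at $w$, then $v$ is the starting node, was entered with a tail, or is a collider. So $v\in F^+$, and Claim 3 applies. If the edge has a head at $w$, there are three cases: $v\in F$; or $v\in R\cap C$ and the edge is $v\leftrightarrow w$; or $v\in R\setminus C$ and the edge is $v\to w$. If $w\notin R$, the edge would be refutable, by Claim 1 in the first two cases and by Claim 2 in the third. Hence $w\in R$.
\end{proof}

\section{Learning}
\label{sec:learn}

We now consider the stationary process, $t_0=-\infty$, of which only $(N^v)_{v\in O}$ is observed. We assume that there is \emph{no pure delay}: every edge of $\cG$ is realized by a walk in $\cD$ whose kernels are positive on $(0,1)$. The unit of time is arbitrary. The assumption holds for exponential and power-law kernels.

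\subsection{Tests with silent processes}

A test specifies a history with a few events. All observed processes are otherwise silent, except that we ignore the processes in a set $Q$ during one time interval.

\begin{defn}[Test]
A \emph{test} is a list
\[
\langle v_0,\dots,v_{j-1},[Q],v_j,\dots,v_l;\beta\rangle
\]
of observed nodes, not necessarily distinct, with a set $Q\subseteq O$ in any position before the \emph{target} $\beta$. We omit $[Q]$ if $Q$ is empty. Divide $(0,1)$ into $2l+7$ equal intervals, and assign the even-numbered ones, the \emph{slots}, to the $l+3$ entries in order. Let $I$ be the slot of $Q$. Choose a time in each of the other slots, and let $o,p_1,\dots,p_l$ and $\tau=(\beta,t)$ be the resulting points of types $v_0,\dots,v_l$ and $\beta$. The \emph{effect} of the test is the limit, as $L\to\infty$, of $\Delta$ for $\xi=\{p_1,\dots,p_l\}$ and
\begin{equation}
\cR=\big(O\times(-L,t)\big)\setminus(Q\times I).
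\label{eq:region}
\end{equation}
The test is \emph{null} if the effect is zero.
\end{defn}

The limit exists. In \eqref{eq:kappa}, the integrand does not depend on $L$ when $x$ is later than $-L$, and the remaining part is bounded by the tail of a convergent integral. The limit is thus given by the formulas of Section \ref{sec:cond} with $L=\infty$, and Lemma \ref{lem:sign} applies to it. For almost all choices of times, the effect is determined by the law of the observed processes. The conclusions below hold for every choice, so the times may be drawn at random. An \emph{oracle} tells us whether a test is null.

\begin{lem}
\label{lem:links}
Let $u$ and $v$ be node entries of a test, with $u$ listed before $v$. Their points are linked if and only if one of the following holds in $\cG$.
\begin{itemize}
\item[(a)] We have $u\leftrightarrow v$, or $u$ is the entry $v_0$ and $u\to v$.
\item[(b)] The set $Q$ is listed between $u$ and $v$, and there is a walk $q_1\to\cdots\to q_k\to v$ with all $q_i\in Q$ such that $u\leftrightarrow q_1$, or such that $u$ is the entry $v_0$ and $u\to q_1$.
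\item[(c)] The set $Q$ is listed before $u$, and there is a trek between $u$ and $v$ with heads at both ends and all interior nodes in $Q$.
\end{itemize}
\end{lem}

\begin{proof}
The set $\cU$ consists of the points of hidden type and of $Q\times I$. A link requires two lines of descent in $\cU$ from a common point to the two entries, or one such line from $o$ to the other entry. Times increase along these lines. Hence a point of $Q\times I$ can only be an ancestor of entries listed after $Q$, and only a descendant of $o$ if $o$ is listed before $Q$. Projecting onto $O$ gives (a), (b) or (c).

Conversely, replace each edge of the trek in (a), (b) or (c) by a realizing walk whose kernels are positive on $(0,1)$. Place a hidden source, if there is one, before the first slot. Place the nodes of $Q$ in $I$, and the other hidden nodes between their neighbours, so that times increase along edges. All delays are in $(0,1)$, so the product of the kernels is positive on an open set of such placements. This gives a link.
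\end{proof}

\subsection{The algorithm}

A \emph{probe} for $\beta$ is a list $\pi=(\delta,\gamma_1,\dots,\gamma_l)$ constructed in Step 2 below. Start from the complete DMG on $O$, including all loops. Complete each step for all nodes before beginning the next.

\paragraph{Step 1.} For each $\beta$, let $\inn(\beta)$ consist of $\beta$ and all $\delta\neq\beta$ such that $\langle\delta;\beta\rangle$ is not null. Delete $\delta\to\beta$ for $\delta\notin\inn(\beta)$.

\paragraph{Step 2.} For each $\beta$, create the probes $(\delta)$, $\delta\notin\inn(\beta)$, and call the nodes in $\inn(\beta)\setminus\{\beta\}$ unvisited. Process the probes in the order of their creation. To process $\pi$, consider each unvisited $v$ for which $\langle\pi;v\rangle$ is not null. Mark $v$ as visited, and create the probe $(\pi,v)$ if $\langle\pi,v;\beta\rangle$ is null. Finally, let $E(\beta)$ be the set of last nodes of the probes, and delete $v\leftrightarrow\beta$ for $v\in E(\beta)$.

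\paragraph{Step 3.} For each $\beta$, put $Q=\emptyset$ and let $\inn(\beta)\setminus\{\beta\}$ be the candidates. Repeat the following as long as possible. Find a candidate $\alpha$ such that $\langle\pi,[Q];\alpha\rangle$ is not null for some probe $\pi$ for $\beta$, and remove it from the candidates. If $\langle\pi,[Q\cup\{\alpha\}];\beta\rangle$ is null for every probe $\pi$ for $\beta$, add $\alpha$ to $Q$ and delete $\alpha\to\beta$.

\paragraph{Step 4.} For each pair with $\beta\in E(z)$, take the probe for $z$ that ends in $\beta$. Let $\Pi$ be the set of its nonempty proper initial segments if $\beta\in\inn(z)$, and let $\Pi$ contain only the empty list otherwise. Put $Q=\emptyset$. The candidates are the nodes $\alpha\in\inn(\beta)\setminus\{\beta\}$ for which $\alpha\to z$ was deleted in Step 1 or 3. Repeat the following as long as possible. Find a candidate $\alpha$ such that $\langle[Q],\alpha;z\rangle$ is not null, and remove it from the candidates. If $\langle\pi,[Q\cup\{\alpha\}],\beta;z\rangle$ is null for every $\pi\in\Pi$, add $\alpha$ to $Q$ and delete $\alpha\to\beta$.

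\begin{thm}
\label{thm:oracle}
For every stationary linear Hawkes process with no pure delay and every set $O$ of observed nodes, the algorithm outputs $\hat\cG$, which is Markov equivalent with the latent projection $\cG$. It uses $O(n^4)$ tests and runs in time polynomial in $n$.
\end{thm}

\begin{proof}
We use Lemmas \ref{lem:sign} and \ref{lem:links} throughout. In Step 1, the two entries are linked exactly when $\delta\sto\beta$, so the sets $\inn(\beta)$ are correct.

For Step 2, we show by induction that the link graph of a probe is a path in the listed order, and that none of its entries is linked to $\beta$. When $\pi$ is processed, its proper initial segments have already been processed. An unvisited node $v$ is therefore not linked to any entry of $\pi$, except possibly the last. Thus $\langle\pi;v\rangle$ is not null exactly when $v$ is linked to the last entry. In that case $(\pi,v)$ is again a path, and $\langle\pi,v;\beta\rangle$ is null exactly when $v$ is not a sibling of $\beta$. The visited nodes are therefore the $\beta$-instrumented nodes of $\inn(\beta)$, and $E(\beta)$ is computed correctly.

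In Step 3, we claim that $\langle\pi,[Q];v\rangle$ is not null for some probe $\pi$ if and only if
\begin{equation}
\text{$v$ is $\beta$-instrumented, or $q_1\to\cdots\to q_k\to v$ with all $q_i\in Q$ and $q_1$ $\beta$-instrumented.}
\label{eq:reach}
\end{equation}
Indeed, \eqref{eq:reach} says that $v$ is linked to the last entry of some probe. Initial segments of probes are probes. If \eqref{eq:reach} fails, $v$ is thus isolated in all the link graphs. If it holds, the shortest probe whose last entry is linked to $v$ gives a path. This proves the claim.

Assume inductively that $Q$ contains no parent of $\beta$, and let $\alpha$ satisfy \eqref{eq:reach}. Then $\beta$ satisfies \eqref{eq:reach} for the set $Q\cup\{\alpha\}$ exactly when $\alpha\in\pa(\beta)$. So $\alpha$ is added to $Q$ exactly when it is a pure sibling of $\beta$. It follows that Step 3 deletes precisely the edges that are refutable by (r1).

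In Step 4, no candidate is a parent of $z$. Conversely, consider a walk satisfying (r2). Each $\alpha_i$ is a sibling of $\beta\in E(z)$, so it is $z$-instrumented, and it is not a parent of $z$. The edge $\alpha_i\to z$ was therefore deleted in Step 1 or 3, and $\alpha_i$ is a candidate. As $Q\cup\{\alpha\}$ contains no parent of $z$, the test $\langle[Q],\alpha;z\rangle$ is not null exactly when there is a walk
\begin{equation}
z\leftrightarrow\alpha_1\to\cdots\to\alpha_k=\alpha,\qquad\alpha_1,\dots,\alpha_{k-1}\in Q .
\label{eq:walk}
\end{equation}

Suppose that \eqref{eq:walk} holds and, inductively, that $Q$ contains no parent of $\beta$. In the test $\langle\pi,[Q\cup\{\alpha\}],\beta;z\rangle$, the target is not linked to any entry of $\pi$. It is not linked to $\beta$ by (a) either, because $\beta$ is not a sibling of $z$, and $\beta\notin\inn(z)$ when $\pi$ is empty. By (c) and \eqref{eq:walk}, it is linked to $\beta$ exactly when $\alpha\in\pa(\beta)$. If $\alpha\notin\pa(\beta)$, all these tests are therefore null. If $\alpha\in\pa(\beta)$, take the empty list, or the shortest $\pi\in\Pi$ whose last entry is linked to $\beta$. The latter exists since the longest one qualifies. The link graph is then a path, and the test is not null. Thus Step 4 deletes precisely the edges that are refutable by (r2).

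The output is $\hat\cG$, and Theorem \ref{thm:graph} gives Markov equivalence. There are at most $n$ probes for each node. Steps 1 and 2 use $O(n^3)$ tests, Step 3 uses $O(n^3)$ for each $\beta$, and Step 4 uses $O(n^2)$ for each pair $(\beta,z)$.
\end{proof}

This does not contradict the hardness of deciding Markov equivalence. Two Markov equivalent graphs may lead to different outputs, since our tests reveal more than local independence does.

\subsection{Learning from one trajectory}

For a finite-sample result we need quantitative assumptions. Fix an integer $d\geq1$ and $\varepsilon\in(0,1)$.
\begin{itemize}
\item[(f1)] We have $\varepsilon\leq b_v\leq1/\varepsilon$, and all row and column sums of $(a_{vw})$ are at most $1-\varepsilon$.
\item[(f2)] The kernels are continuously differentiable on $(0,\infty)$, where $\varphi_{vw}(s)+|\varphi_{vw}'(s)|\leq\varepsilon^{-1}a_{vw}e^{-\varepsilon s}$.
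\item[(f3)] We have $|\inn(\beta)|\leq d$ for all $\beta\in O$. Every edge of $\cG$ is realized by a walk with at most $1/\varepsilon$ edges whose kernels are at least $\varepsilon$ on $(0,1)$.
\end{itemize}
These conditions bound the strength of single edges. They assume nothing about the sizes of conditional dependences, and they do not restrict the number of hidden nodes.

\begin{thm}
\label{thm:finite}
For all $d$ and $\varepsilon$ there are a constant $K$ and an algorithm with the following property. Let $N$ be a stationary linear Hawkes process satisfying (f1)--(f3), let $n\geq2$, and let $\theta\in(0,1)$. Given the observed processes on an interval of length $K\log^2(n/\theta)$, the algorithm outputs $\hat\cG$ with probability at least $1-\theta$. Its running time is polynomial in $n$, $\log(1/\theta)$ and the number of observed events.
\end{thm}

The proof is in Appendix \ref{app:finite}. Its main point is that each test needs only a bounded number of processes to be silent, and only for a bounded time. The networks in Proposition \ref{prop:hard}, with unit baselines and kernels $e^{-s}/100$, satisfy (f1)--(f3) for $d=16$ and $\varepsilon=1/300$. On this class, a short trajectory therefore achieves what an exact local independence oracle cannot achieve in polynomial time, unless $\mathbf{P}=\mathbf{NP}$.

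\section{Discussion}
\label{sec:disc}

For linear Hawkes processes, $\mu$-separation describes local independence exactly, and the full Markov equivalence class is a feasible learning target. The difficulty found by \citet{weak} comes from reducing each test to a statement about all histories at once. Comparing particular histories avoids it.

The results have limits. The algorithm returns one member of the equivalence class, and computing the greatest element of the class from this member remains hard in general. The constant in Theorem \ref{thm:finite} grows quickly with $d$ and $1/\varepsilon$, because the tests use rare histories, and we have not tried to optimize it. Finally, we rely on both linearity and nonnegativity. Linearity makes silence act as deletion of a node, and nonnegativity makes the factors in \eqref{eq:sign} nonzero. We do not know to what extent the results hold for processes with inhibition.

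\begin{thebibliography}{99}
\bibitem[Aalen(1987)]{aalen} O.~O. Aalen. Dynamic modelling and causality. \emph{Scandinavian Actuarial Journal}, 177--190, 1987.
\bibitem[Ali et~al.(2009)]{ali} R.~A. Ali, T.~S. Richardson, and P.~Spirtes. Markov equivalence for ancestral graphs. \emph{Annals of Statistics}, 37:2808--2837, 2009.
\bibitem[Claassen et~al.(2013)]{claassen} T.~Claassen, J.~M. Mooij, and T.~Heskes. Learning sparse causal models is not NP-hard. In \emph{UAI}, 2013.
\bibitem[Didelez(2008)]{didelez} V.~Didelez. Graphical models for marked point processes based on local independence. \emph{Journal of the Royal Statistical Society B}, 70:245--264, 2008.
\bibitem[Evans(2012)]{evans} R.~J. Evans. Graphical methods for inequality constraints in marginalized DAGs. In \emph{IEEE Workshop on Machine Learning for Signal Processing}, 2012.
\bibitem[Hawkes and Oakes(1974)]{hawkesoakes} A.~G. Hawkes and D.~Oakes. A cluster process representation of a self-exciting process. \emph{Journal of Applied Probability}, 11:493--503, 1974.
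\bibitem[Heckerman(1989)]{heckerman} D.~Heckerman. A tractable inference algorithm for diagnosing multiple diseases. In \emph{UAI}, 1989.
\bibitem[Jacod(1975)]{jacod} J.~Jacod. Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 31:235--253, 1975.
\bibitem[Jin and Huang(2026)]{jin} S.~Jin and B.~Huang. Causal structure learning in Hawkes processes with complex latent confounder networks. In \emph{ICLR}, 2026. arXiv:2508.11727.
\bibitem[Linkerh\"agner et~al.(2026)]{link} J.~Linkerh\"agner, M.~Bortolasi, L.~Baldassari, M.~V. de~Hoop, and I.~Dokmani\'c. On minimal observation time for recovering latent Hawkes networks. arXiv:2605.08400, 2026.
\bibitem[Meek(2014)]{meek} C.~Meek. Toward learning graphical and causal process models. In \emph{UAI Workshop on Causal Inference: Learning and Prediction}, 2014.
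\bibitem[Mogensen(2020)]{screening} S.~W. Mogensen. Causal screening in dynamical systems. In \emph{UAI}, 2020.
\bibitem[Mogensen(2022)]{equality} S.~W. Mogensen. Equality constraints in linear Hawkes processes. In \emph{CLeaR}, 2022.
\bibitem[Mogensen(2023a)]{weak} S.~W. Mogensen. Weak equivalence of local independence graphs. arXiv:2302.12541, 2023.
\bibitem[Mogensen(2023b)]{faithful} S.~W. Mogensen. Faithful graphical representations of local independence. arXiv:2310.13796, 2023.
\bibitem[Mogensen and Hansen(2020)]{mh} S.~W. Mogensen and N.~R. Hansen. Markov equivalence of marginalized local independence graphs. \emph{Annals of Statistics}, 48:539--559, 2020.
\bibitem[Mogensen et~al.(2018)]{mmh} S.~W. Mogensen, D.~Malinsky, and N.~R. Hansen. Causal learning for partially observed stochastic dynamical systems. In \emph{UAI}, 2018.
\bibitem[Schweder(1970)]{schweder} T.~Schweder. Composable Markov processes. \emph{Journal of Applied Probability}, 7:400--410, 1970.
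\bibitem[Thams and Hansen(2021)]{thams} N.~Thams and N.~R. Hansen. Local independence testing for point processes. arXiv:2110.12709, 2021.
\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:finite}}
\label{app:finite}

The constants $c,C>0$ depend only on $d$ and $\varepsilon$ and may change between occurrences. We write $s(x)$ for the time of a point $x$. By (f3), each test in the algorithm has at most $d$ events, and $|Q|\leq d$.

\paragraph{Few processes need to be silent.} We replace $O$ in \eqref{eq:region} by a set $W$ of bounded size. In Steps 2--4, let $W$ be the union of the sets $\inn(v)$ over all nodes $v$ in the test, including those in $Q$. Lemma \ref{lem:links} remains true. To see this, follow a line of descent backwards from an entry. The first point of observed type is of a parent type in $\cG$, and this type is in $W$. The point is therefore $o$ or lies in $Q\times I$, and in the latter case the argument repeats.

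In Step 1, we declare that $\delta\in\inn(\beta)$ if $\langle\delta;\beta\rangle$ is not null for any choice of $W\supseteq\{\delta,\beta\}$ with $|W|\leq d+1$. If $\delta\in\inn(\beta)$, the two entries are linked for every $W$. If $\delta\notin\inn(\beta)$, they are not linked for $W=\inn(\beta)\cup\{\delta\}$, because on a trek which ends with a head at $\beta$, the observed node nearest to that end belongs to $\inn(\beta)$. The total number of tests is $O(n^{d+1}+n^4)$.

By this and the proof of Theorem \ref{thm:oracle}, the algorithm is correct provided that tests falling under Lemma \ref{lem:sign}(i) are reported null and tests falling under (ii) are reported not null. The answers to other tests do not affect its decisions.

\paragraph{A moment bound.} Let $\zeta$ be the whole cluster of $x$, with expectation $\E_x$. By the bound on row sums, $|\zeta|$ is dominated by the total size of a Galton--Watson process with Poisson$(1-\varepsilon)$ offspring. Hence $\E_x|\zeta|^k\leq C$ for $k\leq d+1$. For these $k$, for $f\geq0$ and for $u\leq\infty$, we claim that
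\begin{equation}
\int_{s(x)\leq u}\E_x\Big(|\zeta|^k\sum_{y\in\zeta}f(y)\Big)\mathrm{d}x\leq C\int f(y)\,e^{-c(s(y)-u)_+}\,\mathrm{d}y.
\label{eq:moment}
\end{equation}
Decompose the sum according to the generation $j$ of $y$ and the line of descent from $x$ to $y$. By the Mecke formula, the line has the product of its $j$ kernels as density. Given the line, $\zeta$ is the union of $j+1$ independent clusters, so $|\zeta|^k$ has mean at most $C(j+1)^k$. By (f1) and (f2), we have $\sum_v\int\varphi_{vw}(s)e^{cs}\mathrm{d}s\leq1-\varepsilon/2$ for small $c$. Also,
\[
1_{\{s(x)\leq u\}}\leq e^{c(s(y)-s(x))}e^{-c(s(y)-u)_+}.
\]
Integrating backwards along the line bounds the $j$th term by $C(j+1)^k(1-\varepsilon/2)^j$ times the integral on the right of \eqref{eq:moment}. Summing over $j$ proves the claim.

\paragraph{Stability of the intensity.} A family is contained in the corresponding cluster. We have $b_\xi\leq C$, $\varphi(\eta,p)\leq C|\eta|$ and $\int\varphi(y,p)\mathrm{d}y\leq1$. Applying \eqref{eq:moment} with $u=\infty$ to one factor in \eqref{eq:kappa} gives $\kappa_\xi(S)\leq C$. Single points have weight at least $\varepsilon$, so $c\leq M_\xi(S)\leq C$ and $r\leq C$.

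Passing from $L$ to $\infty$ affects only the terms with $s(x)\leq-L$. By \eqref{eq:moment} with $u=-L$ and $f=\varphi(\cdot,p)$, it changes $\kappa_\xi(S)$ by at most $Ce^{-cL}$.

Next, move each event by at most $h$ within its slot. By (f1) and (f2), the functions $b_\xi$ and $\varphi(\cdot,p)$ change by at most $Ch$ in $L^1$. The values $b_\xi(p)$ change by at most $Ch$, since the slots are disjoint. The measures $\tilde P_x$ do not change. The bounds on $\E_x|\zeta|^k$ and \eqref{eq:moment} then show that $\kappa_\xi(S)$ changes by at most $Ch$. Both estimates carry over to $r$.

\paragraph{Size of the effects.} Each link is given by a trek in $\cG$ with at most $C$ edges, since cycles within $Q$ can be removed from its branches. By (f3), it is realized by a trek in $\cD$ with at most $C$ edges and kernels at least $\varepsilon$ on $(0,1)$. The placements in the proof of Lemma \ref{lem:links} have volume at least $c$. Restrict the integral defining the link to families which consist of exactly the interior points of the trek. Under $\tilde P_x$, such a family $\eta$ has density at least $e^{-|\eta|}$ times the product of its kernels, by the bound on row sums. Hence $w_i\geq c$ in \eqref{eq:sign}. There is thus a constant $c_0>0$ such that in case (ii) of Lemma \ref{lem:sign} the effect has sign $(-1)^l$ and absolute value at least $c_0$, for all times in the slots.

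\paragraph{An observable statistic.} Fix a test. Let $s_0,\dots,s_l,t$ be the left endpoints of the slots of its node entries, and let $h$ be smaller than the length of a slot. Let $\Omega_1$ be the event that $N\cap\cR$ consists of exactly one point of type $v_i$ in $(s_i,s_i+h)$ for each $i=0,\dots,l$. Define $\Omega_0$ in the same way, but without the point for $i=0$. Let $Z$ be the event that the first point after time $t$ with type in $W$ has the type $\beta$ of the target and occurs before $t+h$.

Given $N\cap\cR=\xi$ and no further points with type in $W$ before time $s$, the hazard of a point of type $w\in W$ at $s$ is $r((w,s)\mid\xi)$, computed with $\cR$ extended to time $s$. These hazards are at most $C$, so
\[
P(Z\mid N\cap\cR=\xi)=\int_t^{t+h}r((\beta,s)\mid\xi)\,\mathrm{d}s+O(h^2).
\]
We average this over the histories in $\Omega_1$ and in $\Omega_0$. The two averages weight the times of $p_1,\dots,p_l$ differently, but by the stability estimates this changes $r$ by at most $Ch$. Therefore
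\[
\Gamma=\big(P(Z\mid\Omega_1)-P(Z\mid\Omega_0)\big)/h
\]
is within $C(h+e^{-cL})$ of a weighted average of effects of the test. Fix $h$ and $L$, depending only on $d$ and $\varepsilon$, so that this error is at most $c_0/4$. Then $|\Gamma|\leq c_0/4$ in case (i) and $|\Gamma|\geq3c_0/4$ in case (ii).

Under $P_0$ and given $\xi$, the mean of $\lambda(y)$ is at most $C$, by \eqref{eq:moment}. The density in the proof of Lemma \ref{lem:filter} and Jensen's inequality then give $P(\Omega_i)\geq(\varepsilon h)^de^{-C(L+1)}\geq c$. Estimates of $P(\Omega_i)$ and $P(Z\cap\Omega_i)$, $i=0,1$, with a small constant error therefore determine $\Gamma$ to within $c_0/8$. We report the test as null if the estimate of $|\Gamma|$ is below $c_0/2$.

\paragraph{Estimation.} Take $m$ blocks of length $L+2$, each preceded by a gap of length $g$, and estimate the four probabilities by their frequencies over the blocks. For the analysis, discard from each block the points whose immigrant ancestor arrived before the preceding gap. The truncated blocks depend on immigrants from disjoint intervals, so they are independent and identically distributed after translation. By \eqref{eq:moment} with $k=0$, a given block loses an observed point with probability at most $Cne^{-cg}$. This also bounds the change that truncation causes in each of the four probabilities.

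There are at most $n^C$ possible tests of the bounded size considered here, counting the choice of $W$. Take $m$ and $g$ to be sufficiently large constant multiples of $\log(n/\theta)$. With probability at least $1-\theta/2$, no observed point is discarded. By Hoeffding's inequality and a union bound, with probability at least $1-\theta/2$ all frequencies in the truncated blocks have the required accuracy. On the intersection of these events, the algorithm outputs $\hat\cG$. The observation time is $m(L+2+g)\leq K\log^2(n/\theta)$, and each test is evaluated by one pass through the data. \qed

\end{document}
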